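\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bG}{\bar{\Gamma}}
\newcommand{\bL}{\bar{\Lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dft}{def}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
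\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Rigidity of warped cones over arbitrary isometric actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quasi-isometry type of the warped cone over any finitely generated group of isometries of a closed manifold determines the action modulo the amenable radical of the group. Any unbounded sequence of level sets does the same, provided minimal actions of virtually abelian groups are excluded. For groups without abelian factors this gives a complete classification. It removes freeness, minimality, finite presentation and Property FSL from the rigidity theorems of Fisher, Nguyen and van Limbeek. As an application, dense groups of rotations of a sphere have quasi-isometric warped cones only if they are conjugate. This yields explicit continua of quasi-isometrically disjoint, coarsely simply connected superexpanders.
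\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brief overview}
Fisher, Nguyen and van Limbeek \cite{FNvL} proved that many free, minimal, isometric actions can be recovered from the coarse geometry of their warped cones. Their argument starts by reading off the acting group from a coarse fundamental group. When elements have fixed points, that invariant can vanish, and it does vanish for groups of rotations of $S^2$ \cite{V2}. We prove rigidity by a different method, which applies to all isometric actions. The results on actions are in Subsection \ref{sec:cones}, and their consequences for graphs are in Subsection \ref{sec:exp}.

\subsection{Warped cones}\label{sec:cones}
Let $\Gamma$ be a finitely generated group of isometries of a metric space $X$, with word length $|\cdot|$. For $t>0$, let $X_t$ be the set $X$ with the metric
$$d_t(x,x')=\min_{\gamma\in\Gamma}\big(|\gamma|+t\,d(x,\gamma x')\big).$$
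Throughout, $M$ and $N$ are closed connected Riemannian manifolds of positive dimension, and $\Gamma\subseteq\Isom(M)$ and $\Lambda\subseteq\Isom(N)$ are finitely generated. The spaces $M_t$ are the \emph{level sets} of Roe's warped cone \cite{Roe}. Let $CM=M\times(0,\infty)$, with the Riemannian metric $\tau^2g_M+d\tau^2$. The \emph{geometric cone} is $\mathscr{G}(\Gamma\acts M)=(CM)_1$.

\begin{dfn}
Let $Z_\Gamma$ be the amenable radical of $\Gamma$, that is, its largest amenable normal subgroup. Let $T$ be the closure of $Z_\Gamma$ in $\Isom(M)$. The \emph{reduction} of $\Gamma\acts M$ is the action of $\bG=\Gamma/Z_\Gamma$ on the metric quotient $\bar M=M/T$. We also write $C\bar M=CM/T$.
\end{dfn}

The group $Z_\Gamma$ is virtually abelian. It is finite exactly when $\Gamma$ is not commensurable to a group with a nontrivial free abelian factor (Lemma \ref{lem:reduction}). We then say that $\Gamma$ \emph{has no abelian factor}. The space $\bar M$ is a point exactly when $\Gamma$ is virtually abelian and acts minimally. We call such actions \emph{toral}.

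Two actions are \emph{bi-Lipschitz conjugate} if there is a bi-Lipschitz bijection of the spaces that is equivariant for some isomorphism of the groups. For minimal actions, a conjugacy is \emph{affine} if it is equivariant for an isomorphism between the closures of the groups.

\begin{thm}\label{thm:cone}
If $\mathscr{G}(\Gamma\acts M)$ and $\mathscr{G}(\Lambda\acts N)$ are quasi-isometric, then $\dim M=\dim N$, and the actions $\bG\acts C\bar M$ and $\bL\acts C\bar N$ are bi-Lipschitz conjugate.
\end{thm}

\begin{thm}\label{thm:levels}
Assume that neither action is toral, and let $t_n,s_n\to\infty$. If the spaces $M_{t_n}$ and $N_{s_n}$ are uniformly quasi-isometric, then $t_n\asymp s_n$, $\dim M=\dim N$, and the actions $\bG\acts\bar M$ and $\bL\acts\bar N$ are bi-Lipschitz conjugate.
\end{thm}

\begin{cor}\label{cor:class}
Assume that $\Gamma$ has no abelian factor. Then the converses of Theorems \ref{thm:cone} and \ref{thm:levels} hold. Moreover, the conclusion of either theorem implies the following.
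\begin{enumerate}[(a)]
\item $\Lambda$ has no abelian factor.
\item If $\Gamma$ acts minimally, then so does $\Lambda$, the maps $M\to\bar M$ and $N\to\bar N$ are finite coverings, and the reductions are affinely conjugate.
\end{enumerate}
\end{cor}

The conclusion in (b) is an affine commensuration in the sense of \cite{FNvL}. The two main theorems of that paper obtain it for free minimal actions of finitely presented groups, neither of which has an abelian factor. For level sets they also require a finiteness condition on automorphisms, called Property FSL, and whether this is needed was left open there. Corollary \ref{cor:class} contains both theorems and shows that it is not.

\subsection{Expanders}\label{sec:exp}
The level sets of an action with spectral gap are uniformly quasi-isometric to a family of expander graphs \cite{V1}. Two sequences of spaces are \emph{quasi-isometrically disjoint} if they have no uniformly quasi-isometric subsequences. For actions on round spheres we get the following.

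\begin{thm}\label{thm:spheres}
Let $d\geq3$, and let $\Gamma,\Lambda\subseteq\mathrm{O}(d)$ be finitely generated groups whose closures contain $\SO(d)$. The integer level sets of $\Gamma\acts S^{d-1}$ and $\Lambda\acts S^{d-1}$ are quasi-isometrically disjoint unless $\Gamma$ and $\Lambda$ are conjugate in $\mathrm{O}(d)$.

For odd $d\geq5$, the groups $\langle\SO(d,\bbZ[1/5]),k\rangle$ with $k\in\SO(d)$ give a continuum of pairwise quasi-isometrically disjoint, coarsely simply connected superexpanders.
\end{thm}

\subsection{History and motivations}
De Laat--Vigolo \cite{dLV} and Sawicki \cite{S1} showed that the level sets remember the quasi-isometry type of $\Gamma\times\bbZ^{\dim M}$. The version in \cite{dLV} allows fixed points. Sawicki also proved that a homeomorphism which induces a quasi-isometry of warped cones over free actions is a conjugacy. Coarse fundamental groups were applied to box spaces by Delabie--Khukhro \cite{DK}, and were computed for warped cones in \cite{FNvL} and \cite{V2}. Neither these groups nor $\Gamma\times\bbZ^{\dim M}$ can distinguish two dense free subgroups of $\SO(3)$ acting on $S^2$.

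The introduction of \cite{FNvL} suggests, as a heuristic, that a quasi-isometry of cones should converge to an orbit equivalence. Our proof carries out a form of this suggestion. For another link between warped cones and measured group theory, see Das \cite{Das}.

Several of our tools come from that subject. Dividing by the amenable radical is familiar from Monod--Shalom \cite{MS}. Proposition \ref{prop:paradox} combines a form of non-inner amenability, studied for linear groups by Tucker-Drob \cite{TD}, with a form of the proper proximality of Boutonnet--Ioana--Peterson \cite{BIP}. The linear groups treated in \cite{BIP} have algebraic entries, so we prove what we need directly, varying the absolute value as Tits does \cite{Tits}. Section \ref{sec:orbits} is modeled on Ioana's orbit equivalence rigidity for translation actions with spectral gap \cite{Io}, in which a cocycle is compared with its small translates. We assume no spectral gap. In its place we use a modulus of continuity for the cocycle and the Solovay--Kitaev argument \cite{Kit}.

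\subsection{Hypotheses on group actions}
The radical cannot be recovered in general. Kim \cite{Kim} found irrational rotations of the circle that have quasi-isometric geometric cones but are not conjugate, even after commensuration. Toral actions have to be excluded from Theorem \ref{thm:levels}, because Kielak and Sawicki \cite[Appendix]{S1} found a circle rotation with a sequence of level sets quasi-isometric to level sets of the trivial action on the $2$-torus. When the radical is infinite, our theorems give necessary conditions only. We do not treat non-isometric actions.

\subsection{Basic intuition and outline of the proofs}
Under a quasi-isometry $f:M_t\to N_s$, a geodesic segment becomes a chain of short moves in $N$ and jumps along orbits. The product of the jumps is the \emph{holonomy} of the segment. For free actions it is invariant under homotopy. In general it is not, because the chain can pass near a fixed point. Fixed sets may be hypersurfaces, so this affects up to a proportion $O(r)$ of the segments of length $r$, however large $t$ is. The main task is to remove this error.

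After the preliminaries of Section \ref{sec:prelim}, we prove two isoperimetric inequalities for $\bL$ in Section \ref{sec:paradox}. In Section \ref{sec:hol} they show that, up to the same error $O(r)$, holonomy is trivial around triangles and stays bounded as $t\to\infty$. In Section \ref{sec:limit} we pass to the limit and obtain a measurable map that sends orbits to orbits and is H\"older in measure. Section \ref{sec:orbits} shows that its cocycle comes from isomorphisms of Lie algebras. Section \ref{sec:conj} controls the directions transverse to the orbit closures and produces the conjugacy. The theorems above are deduced in Section \ref{sec:end}.

\section{Preliminary remarks}\label{sec:prelim}

\subsection{Setup}
To treat cones and level sets together, let $X$ and $Y$ be connected Riemannian manifolds without boundary, not necessarily complete, of dimensions $m,m'\geq1$. Let $\Gamma\subseteq\Isom(X)$ and $\Lambda\subseteq\Isom(Y)$ be finitely generated, with compact closures $G$ and $H$. Reductions are defined as before, and a bar denotes an image in the reduction. Sections \ref{sec:prelim}--\ref{sec:conj} prove the following.

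\begin{thm}\label{thm:tech}
Let $t_n,s_n\to\infty$, and let $f_n:X_{t_n}\to Y_{s_n}$ be uniform quasi-isometries with uniform coarse inverses $f'_n$. Assume that each compact subset of $X$ is mapped into a single compact subset of $Y$ by all but finitely many $f_n$, and likewise for $f'_n$.
\begin{enumerate}[(a)]
\item If $\liminf t_n/s_n=0$, then $\bar Y$ is a point.
\item If $t_n\asymp s_n$, then $m=m'$, and $\bG\acts\bar X$ is bi-Lipschitz conjugate to $\bL\acts\bar Y$.
\end{enumerate}
\end{thm}

After a bounded perturbation, all the maps are Borel. After passing to a subsequence, $t_n/s_n\to\theta\in[0,\infty)$. We usually omit the index $n$. Fix $L$ such that $d_t(x,x')\leq1$ implies $d_s(fx,fx')\leq L$. Let $S\not\ni e$ be the finite symmetric generating set of $\Gamma$.

All estimates are local. The letter $K$ denotes a compact $G$-invariant subset of $X$; if $X$ is closed, one can take $K=X$. Constants $C$ may depend on $K$ but not on $n$. Statements involving $n$ are made for large $n$, and $o(1)$ refers to $n\to\infty$ with all other parameters fixed. Convergence in measure means convergence in measure on each $K$.

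\begin{lem}\label{lem:volume}
We have $t^m\asymp s^{m'}$. For fixed $R$, and $E$ contained in a fixed compact subset of $Y$,
$$\vol\{x\in K: d_s(fx,E)\leq R\}\leq C\vol(E^+),$$
where $E^+$ is the $1/s$-neighborhood of $E$ in $Y$. The analogous bound holds for $f'$.
\end{lem}

\begin{proof}
The set $E$ is covered by $Cs^{m'}\vol(E^+)$ balls of radius $1/s$. The points that $f$ sends within $d_s$-distance $R+1$ of one such ball form a set of bounded $d_t$-diameter, whose intersection with $K$ has volume at most $Ct^{-m}$. This gives the inequality with an extra factor $s^{m'}t^{-m}$. Taking $E\supseteq f(K)$ shows that $t^m\leq Cs^{m'}$, and the reverse bound follows by symmetry.
\end{proof}

In particular, $m=m'$ if $\theta>0$.

\subsection{The reduced action}
Let $\g_1=[\g,\g]$ and $\h_1=[\h,\h]$ be the semisimple parts of the Lie algebras of $G$ and $H$. Let $\bar G$ be the image of $G$ in $\Isom(\bar X)$, and put $\Gamma_0=\Gamma\cap G^0$.

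\begin{lem}\label{lem:reduction}
\begin{enumerate}[(a)]
\item $Z_\Gamma$ is the kernel of $\Ad:\Gamma\to\Aut\g_1$, and $T^0$ is a central torus of $G^0$.
\item $Z_\Gamma$ is finite if and only if $\Gamma$ has no abelian factor.
\item The kernel of $G\to\bar G$ acts trivially on $\g_1$. Hence $\bG$ embeds in $\bar G$, and the semisimple part of the Lie algebra of $\bar G$ is $\g_1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $Q$ is a closed normal subgroup of $G$ with Lie algebra $\mathfrak q$, then $(\Ad q-1)\g_1\subseteq\mathfrak q\cap\g_1$ for $q\in Q$. So $Q$ acts trivially on $\g_1$ as soon as $\mathfrak q\cap\g_1=0$.

(a) The closure of the kernel has Lie algebra in the center of $\g$, so the kernel is virtually abelian. Conversely, $Z_\Gamma$ is virtually solvable by the Tits alternative. So $T^0$ is a normal torus, and the remark above applies to $T$.

(b) Suppose $Z_\Gamma$ is infinite. The group $\Gamma\cap T^0$ maps with finite kernel to the finitely generated abelian image of $\Gamma_0$ in $G^0/[G^0,G^0]$. So there are a central $z\in\Gamma_0$ and a homomorphism $\chi:\Gamma_0\to\bbZ$ with $\chi(z)\neq0$. Then $\ker\chi\times\langle z\rangle$ has finite index in $\Gamma$. Conversely, the center of a finite-index subgroup centralizes $G^0$, and so lies in $Z_\Gamma$.

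(c) Let $Q$ be this kernel. The connected semisimple group with Lie algebra $\mathfrak q\cap\g_1$ preserves every $T^0$-orbit and commutes with $T^0$. It therefore acts on each such orbit by translations, hence trivially. Thus $\mathfrak q\cap\g_1=0$.
\end{proof}

We regard $\bL$ both as a subgroup of $\Aut\h_1$ and as a subgroup of $\bar H$, and similarly for $\bG$. We give $\bar Y$ the image of the volume of $Y$. By the principal orbit theorem \cite[Chapter IV]{Br}, $\bar Y$ has an open, dense, conull, $\bar H$-invariant subset $\bar Y^\circ$ that is a connected Riemannian manifold. On it the measure has a smooth positive density.

\subsection{Displacement and singular sets}
Compact Lie groups carry bi-invariant metrics that are Riemannian on each component, and $\|k\|=d(k,e)$.

\begin{lem}\label{lem:disp}
Let a compact Lie group act faithfully and isometrically on a connected Riemannian manifold $W$, and let $W_0\subseteq W$ be compact. There is $C$ such that, for all $k\neq e$ and $\delta>0$,
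$$\vol\{y\in W_0: d(ky,y)\leq\delta\}\leq C\delta/\|k\|.$$
\end{lem}

\begin{proof}
Embed $W$ smoothly in a Euclidean space, and put $\Psi_k(y)=(ky-y)/\|k\|$. These maps are uniformly $C^2$-bounded near $W_0$. The group acts smoothly and freely on the frame bundle, so $|\Psi_k|+|D\Psi_k|\geq1/C$ there. On each ball of a fixed small radius, either $|\Psi_k|$ is bounded below, or a directional derivative of one of its coordinates is. Hence $\{|\Psi_k|\leq\eps\}\cap W_0$ has volume at most $C\eps$.
\end{proof}

In particular, nontrivial elements of $\bar H$ have null fixed sets in $\bar Y$. Define the \emph{singular sets}
$$\Sigma_R=\{y\in Y: |\lambda|+s\,d(y,\lambda y)\leq R\text{ for some }\lambda\in\Lambda\setminus Z_\Lambda\},\qquad B_R=f\inv(\Sigma_R).$$
Points within $d_s$-distance $R'$ of $\Sigma_R$ lie in $\Sigma_{R+2R'}$. By Lemma \ref{lem:disp}, $\Sigma_R$ has volume $O(1/s)$ in each compact set. Lemma \ref{lem:volume} then gives
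\begin{equation}\label{eq:bad}
\vol(B_R\cap K)\leq C_R/s .
\end{equation}

\begin{lem}\label{lem:walls}
Fix $R,\delta>0$ and a compact set $K'\subseteq Y$. There is $C$ such that, for large $s$ and every $H$-invariant Borel set $W$,
$$s\vol(W\cap K'\cap\Sigma_R)\leq C\vol(W)+\delta.$$
\end{lem}

\begin{proof}
The fixed set of an isometry $\lambda$ is a closed submanifold, and $D\lambda-1$ is invertible on its normal bundle. So $K'\cap\Sigma_R$ lies in the $C/s$-neighborhood of finitely many components $P$ of fixed sets of elements $\lambda\notin Z_\Lambda$. Components of codimension at least two contribute $O(1/s)$ to the left side.

Suppose $P$ is a hypersurface. Then $D\lambda$ is a reflection along $P$, so $\lambda^2=e$. Since $\lambda\notin Z_\Lambda$, there is a nonzero $V\in\h_1$ with $\Ad(\lambda)V=-V$. The Killing field $V$ is normal to $P$, and its zeros have codimension at least two in $Y$. Remove from the relevant compact part of $P$ a neighborhood of these zeros of small area. Its contribution is as small as we wish. Cover the rest by finitely many flow boxes of $V$. In each box, $W$ is a union of flow segments, and each segment spends a proportion $O(1/s)$ of its length within $C/s$ of $P$. Fubini's theorem finishes the proof.
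\end{proof}

\subsection{Short words}
Let $G_1$ be the compact simply connected group with Lie algebra $\g_1$, metrized by the Killing form. It maps to $G$ and so acts on $X$. The preimage $\Gamma_1\subseteq G_1$ of $\Gamma$ is dense, since $[\Gamma_0,\Gamma_0]$ is dense in $[G^0,G^0]$. For $\gamma\in\Gamma_1$, let $|\gamma|$ be the word length of its image. We recall the Solovay--Kitaev argument.

\begin{lem}\label{lem:SK}
There are $C$ and $\alpha$ such that, for small $\eps$, the set $\{\gamma\in\Gamma_1:|\gamma|\leq C\log^\alpha(1/\eps)\}$ is $\eps$-dense in $G_1$.
\end{lem}

\begin{proof}
Let $d=\dim\g_1$. Since $\g_1$ has a basis of brackets, an element of norm at most $\eps$ is within $C\eps^{3/2}$ of a product of $d$ commutators of elements of norm at most $C\eps^{1/2}$. Moving those elements by $\eps$ changes the product by at most $C\eps^{3/2}$. So if the elements of length at most $\ell$ are $\eps$-dense, those of length at most $(4d+1)\ell$ are $C\eps^{3/2}$-dense. Iterate, starting from a small $\eps$.
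\end{proof}

\section{Isoperimetry of the reduced group}\label{sec:paradox}

\subsection{Statement of result}
Let $\Delta\subseteq\bL$ be the image of $\Lambda\cap H^0$. It has finite index in $\bL$ and is dense in the connected semisimple group $P=(\Aut\h_1)^0$. For $\eps>0$, define a seminorm on $\ell^1(\bL)$ by
$$\|\nu\|_\eps=\inf\Big\{\|\nu'\|_1+\eps\sum_b\|\beta_b\|_1\ :\ \nu=\nu'+\sum_b(\beta_bb-\beta_b)\Big\}.$$
Here $b$ runs over the generators, and $\beta b$ is the right translate of $\beta\in\ell^1(\bL)$. This seminorm is left invariant, is at most $\|\cdot\|_1$, and satisfies $\|\delta_{gh}-\delta_g\|_\eps\leq\eps|h|$.

\begin{prop}\label{prop:paradox}
There are a finite set $\Phi\subseteq\Delta$ and a constant $C$ with the following properties.
\begin{enumerate}[(a)]
\item Every nonnegative $\nu\in\ell^1(\Aut\h_1\setminus\{e\})$ satisfies
$$\|\nu\|_1\leq C\sum_{\lambda\in\Phi}\|\lambda\nu\lambda\inv-\nu\|_1 .$$
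\item For each $\eps>0$ there is a finite $F\subseteq\bL$ such that every nonnegative $\nu\in\ell^1(\bL)$ satisfies
$$\nu(\bL\setminus F)\leq C\sum_{\lambda\in\Phi}\|\lambda\nu-\nu\|_\eps+\eps\|\nu\|_1 .$$
\end{enumerate}
\end{prop}

A \emph{certificate of size} $(\Phi,C)$ on a $\Delta$-set is a finite family of functions $(\phi_\lambda)_{\lambda\in\Phi}$, bounded in absolute value by $C$, such that
$$\sum_{\lambda\in\Phi}(\phi_\lambda-\phi_\lambda\circ\lambda)\geq1 .$$
Integrating a certificate gives $\|\nu\|_1\leq C\sum_\Phi\|\lambda\nu-\nu\|_1$ for $\nu\geq0$. We will build certificates from absolute values.

\subsection{Absolute values}
We consider arbitrary absolute values $v$ on the abstract field $\bbC$. Each representation has a fixed basis, and $\|\cdot\|_v$ is the largest absolute value of an entry of a vector or matrix.

\begin{lem}\label{lem:drift}
Let $U$ be an irreducible complex representation of $P$ in which $\Delta$ is $v$-unbounded. Then the left action on $\End U\setminus\{0\}$ has a certificate whose members are multiples of functions $A\mapsto\log(\|\lambda A\|_v/\|A\|_v)$ with $\lambda\in\Delta$. In particular, $U\setminus\{0\}$ has a certificate.
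\end{lem}

\begin{proof}
Let $D=\dim\End U$. By Burnside's theorem, $P$ spans $\End U$. As $P$ is connected and $\Delta$ is dense, $\Delta$ is not covered by finitely many proper subspaces. So we can choose $b_1,\dots,b_{2D}\in\Delta$, any $D$ of which span $\End U$. The maximum of $\|gEA\|_v$ over matrix units $E$ is $\|g\|_v\|A\|_v$. Hence there is $c>0$ such that, for all $g\in\Delta$ and all $A$,
$$\|b_i\inv gb_iA\|_v\geq c\|g\|_v\|A\|_v$$
for at least $D+1$ indices $i$. For the other $D-1$ indices we use the lower bound $c\|A\|_v/\|g\inv\|_v$. Put $\ell(\lambda,A)=\log(\|\lambda A\|_v/\|A\|_v)$ and $\lambda_i=b_i\inv gb_i$. Then
$$\sum_i\big(\ell(\lambda_i,A)+\ell(\lambda_i\inv,A)\big)\geq2\log\big(\|g\|_v\|g\inv\|_v\big)+4D\log c .$$
Since $\Delta$ is unbounded and has determinant one, some $g$ makes the right side at least $1$. As $\ell(\lambda_i\inv,\lambda_iA)=-\ell(\lambda_i,A)$, the functions $\ell(\lambda_i\inv,\cdot)$ form a certificate. For the last claim, view vectors as matrices with one nonzero column.
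\end{proof}

Call $z\in\bbC^d$ \emph{generic} if its coordinates are algebraically independent.

\begin{lem}\label{lem:places}
Let $\mathcal R\subseteq\bbC$ be a finitely generated ring. There are $d\geq0$, a finite set $\calV_0$ of absolute values, and finite sets $\calV_z$ for generic $z\in\bbC^d$, with the following property. If $\mathcal Z$ is a Zariski dense set of generic points, then along any nonprincipal ultrafilter on $\mathcal R$, some $v\in\calV_0\cup\bigcup_{z\in\mathcal Z}\calV_z$ tends to infinity.
\end{lem}

\begin{proof}
By Noether normalization, $\mathcal R[1/q]$ is integral over a polynomial ring $\mathcal A=\bbZ[1/q][x_1,\dots,x_d]$ for some integer $q\geq1$. Let $\Bbbk$ be the fraction field of $\mathcal R$. The characteristic polynomial of $b\in\mathcal R$ for the extension $\Bbbk/\bbQ(x)$ has coefficients in $\mathcal A$, and it determines $b$ up to finitely many choices. If $b$ is bounded for each of the finitely many extensions to $\Bbbk$ of an absolute value of $\bbQ(x)$, then these coefficients are bounded for that absolute value.

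Let $\calV_0$ consist of the extensions to $\Bbbk$ of $e^{\deg}$ and of the $p$-adic Gauss norms for $p\mid q$. Let $\calV_z$ consist of the extensions of $Q\mapsto|Q(z)|$. Extend each of these further to $\bbC$ in one way. Suppose all of them are bounded along an ultrafilter. Then the coefficients have bounded degrees and denominators, so they lie in a lattice in a finite-dimensional real space of polynomials. Evaluation at finitely many points of $\mathcal Z$ defines a norm on this space. So the ultrafilter contains a finite set.
\end{proof}

\subsection{Proof of Proposition \ref{prop:paradox}}
(a) If $z\in\Aut\h_1$ commutes with $P$, then $\ad(zV)=\ad V$ for all $V$, so $z=e$. Decompose $\End(\h_1)\otimes\bbC$ into irreducible representations of $P$. Each $z\neq e$ then has a nonzero component in a nontrivial summand $U$. Sorting by the first such summand gives a finite $\Delta$-invariant partition of $\Aut\h_1\setminus\{e\}$. The image of $\Delta$ in $\mathrm{GL}(U)$ is infinite and finitely generated, so by Lemma \ref{lem:places} it is unbounded for some $v$. Lemma \ref{lem:drift} gives a certificate on each piece.

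(b) Let $\partial\Delta$ and $\partial\bL$ be the spaces of nonprincipal ultrafilters. We first construct a certificate on $\partial\bL$ whose members are Borel and right invariant.

Apply Lemma \ref{lem:places} to the ring generated by the matrix entries of $\Delta$. Let $U$ run over the summands in fixed irreducible decompositions of the exterior powers of $\h_1\otimes\bbC$. Let $\Omega_{v,U}$ be the set of $\omega\in\partial\Delta$ such that, as $g\to\omega$, we have $\|g_U\|_v\to\infty$ and $g_U$ is within $o(\|g_U\|_v)$ of a matrix of rank one. This set is closed and bi-invariant. For $A$ of rank one, $\|\lambda Ab\|_v/\|Ab\|_v$ does not depend on $b\in\Delta$. So the limits along $\omega$ of the functions in Lemma \ref{lem:drift} give a continuous, right invariant certificate on $\Omega_{v,U}$.

For each generic $z$, choose a size $(\Phi,C)$, with $C$ an integer, that serves all $U$ and all $v\in\calV_0\cup\calV_z$. There are countably many sizes, and the generic points are not covered by countably many proper subvarieties. Hence one size serves a Zariski dense set $\mathcal Z$, which we may take to be countable.

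We claim that the corresponding sets $\Omega_{v,U}$ cover $\partial\Delta$. Given $\omega$, Lemma \ref{lem:places} provides $v$ with $\|g\|_v\to\infty$. Gaussian elimination with complete pivoting writes $g=k_1\operatorname{diag}(d_1,d_2,\dots)k_2$, with $k_i^{\pm1}$ uniformly bounded, $|d_1|_v\geq|d_2|_v\geq\cdots$ and $\prod|d_i|_v=1$. Let $l$ be the first index with $|d_l/d_{l+1}|_v\to\infty$. Then $\wedge^lg$ tends to infinity in norm and is asymptotically of rank one. The same holds on a summand $U$ where its norm is largest. This proves the claim.

Making the sets $\Omega_{v,U}$ disjoint, we obtain a Borel, right invariant certificate $(\phi_\lambda)$ of size $(\Phi,C)$ on $\partial\Delta$. It extends uniquely to $\partial\bL$ by right invariance. Extend it by zero on $\bL$.

Suppose (b) fails for these $\Phi,C$ and some $\eps$. Then there are finite sets $F_i$ increasing to $\bL$ and probability measures $\nu_i$ with
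$$\nu_i(\bL\setminus F_i)>C\delta_i+\eps,\qquad \delta_i=\sum_{\lambda\in\Phi}\|\lambda\nu_i-\nu_i\|_\eps .$$
Choose asymptotically optimal decompositions of $\lambda\nu_i-\nu_i$. Their terms are bounded in $\ell^1$, because $\eps$ is fixed. Take weak-$*$ limits on the Stone--\v Cech compactification along an ultrafilter in $i$. We get Radon measures with
$$\lambda\nu-\nu=\nu'_\lambda+\sum_b(\beta_{\lambda,b}b-\beta_{\lambda,b}),\qquad\sum_\lambda\|\nu'_\lambda\|\leq\delta:=\lim\delta_i,$$
and $\nu(\partial\bL)\geq C\delta+\eps$. Each $\phi_\lambda$ integrates to zero against $\beta b-\beta$. Integrating the certificate therefore gives $\nu(\partial\bL)\leq C\delta$, a contradiction. \qed

\section{Holonomy of a quasi-isometry}\label{sec:hol}

\subsection{Jumps}
For $y,y'\in Y$, choose $\lambda\in\Lambda$ with $d_s(y,y')=|\lambda|+s\,d(y,\lambda y')$, and let $J(y,y')$ be its image in $\bL$. Make the choice Borel, with $J(y',y)=J(y,y')\inv$. The triangle inequality gives the \emph{loop rule}: the product of the jumps $J$ around a closed chain of $d_s$-length at most $R$, based outside $\Sigma_R$, is trivial. In the same way, $J(\lambda y,y)=\bar\lambda$ for $y\notin\Sigma_{2|\lambda|}$.

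Put $j(x,x')=J(fx,fx')$. If $x$ and $x'$ are joined by a unique minimizing geodesic, divide it into $l=\lceil t\,d(x,x')\rceil$ equal parts by points $x=x_0,\dots,x_l=x'$. Define the \emph{holonomy}
$$a(x,x')=j(x_0,x_1)\cdots j(x_{l-1},x_l).$$
This is the orbital jump of \cite{FNvL} along the image of the segment. For other pairs put $a=e$; we only use nearby pairs. We have $a(x',x)=a(x,x')\inv$ and
\begin{equation}\label{eq:lip}
d\big(\bar fx,\,a(x,x')\bar fx'\big)\leq L\big(t\,d(x,x')+1\big)/s .
\end{equation}
If the segment misses $B_{4L}$, the loop rule applies to the images of the squares $x_i,x_{i+1},\sigma x_{i+1},\sigma x_i$. It gives
\begin{equation}\label{eq:equiv}
a(\sigma x,\sigma x')=j(\sigma x,x)\,a(x,x')\,j(\sigma x',x')\inv\qquad(\sigma\in S).
\end{equation}

\subsection{Statement of result}
For small $r$, let $\mathbf m_r$ be the $G$-invariant measure $r^{-2m}dx_1dx_2dx_3$ on the triples with $x_1\in K$ and $x_2,x_3\in B(x_1,r)$.

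\begin{prop}\label{prop:hol}
There is $C$, independent of $r$, such that the following hold.
\begin{enumerate}[(a)]
\item $\mathbf m_r\{a(x_1,x_2)a(x_2,x_3)a(x_3,x_1)\neq e\}\leq Cr+o(1)$.
\item For each $r$ there is a finite $F\subseteq\bL$ with $\mathbf m_r\{a(x_1,x_2)\notin F\}\leq Cr+o(1)$.
\item For each $\eps>0$ there is a finite $F\subseteq\bL$ such that every $z\in\Gamma\cap T^0$ satisfies $\vol\{x\in K:j(x,zx)\notin F\}\leq C\eps+o(1)$.
\end{enumerate}
\end{prop}

\subsection{Transfer of almost invariance}
Let $\bL$ act on itself by left translation or by conjugation. Let $\|\cdot\|\leq\|\cdot\|_1$ be an invariant seminorm on $\ell^1(\bL)$. Consider a nonnegative Borel map $\xi:X\to\ell^1(\bL)$ that vanishes off $K$ and satisfies $\|\xi(x)\|_1\leq1$. It may depend on $n$. Its \emph{defect} is
$$\dft\xi=\sum_{\sigma\in S}\int\|\xi(\sigma x)-j(\sigma x,x)\cdot\xi(x)\|\,dx .$$

\begin{lem}\label{lem:transfer}
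For each large $R$ there is a kernel $\kappa\geq0$ on $Y\times K$ that vanishes unless $d_s(y,fx)\leq CR$, satisfies $1/C\leq\int\kappa(y,x)\,dy\leq C$, and has the following property. The measure
$$\nu=\iint\kappa(y,x)\,J(y,fx)\cdot\xi(x)\,dx\,dy$$
satisfies $\|\bar\lambda\cdot\nu-\nu\|\leq C(\dft\xi+1/R)+o(1)$ for each generator $\lambda$ of $\Lambda$. The constant $C$ does not depend on $R$, $\xi$ or the seminorm.
\end{lem}

\begin{proof}
Fix $D$ such that $d_t(x,f'y)<D$ whenever $d_s(fx,y)\leq1$. Let $\chi_p$ be $(t/R)^m$ times the indicator function of $B(p,R/t)$, and put
$$\kappa(y,x)=\sum_{|\gamma|\leq D}\chi_{\gamma f'y}(x).$$
Near $K$, the measure $\sum_{|\gamma|\leq D}(\gamma f')_*\vol$ gives the ball $B(x,D/t)$ mass at least $\vol B(fx,1/s)\geq t^{-m}/C$. By packing, it gives a ball of radius $R/t$ mass at least $(R/t)^m/C$. This is the lower bound for $\int\kappa\,dy$. The upper bound follows from Lemma \ref{lem:volume} for $f'$.

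Fix $|\gamma|\leq D$, and let $\zeta(y)=\int\chi_{\gamma f'y}(x)J(y,fx)\cdot\xi(x)\,dx$. This vanishes outside a fixed compact set. Since $\lambda$ preserves volume, it suffices to bound $\int\|\zeta(\lambda y)-\bar\lambda\cdot\zeta(y)\|\,dy$.

The points $p=\gamma f'(y)$ and $p'=\gamma f'(\lambda y)$ are at $d_t$-distance at most a constant $D'$. Choose $|\eta|\leq D'$ with $d(p',\eta p)\leq D'/t$. Then $\int|\chi_{p'}-\chi_{\eta p}|\leq C/R$. So, up to an error $C/R$,
$$\zeta(\lambda y)=\int\chi_p(x)\,J(\lambda y,f\eta x)\cdot\xi(\eta x)\,dx .$$
For $y\notin\Sigma_{CR}$ and $\chi_p(x)\neq0$, the loop rule gives $J(\lambda y,f\eta x)\,j(\eta x,x)=\bar\lambda J(y,fx)$. The excluded points $y$ have volume $o(1)$. Integrating in $y$, we obtain the bound
$$\frac CR+C\sum_{|\eta|\leq D'}\int\|\xi(\eta x)-j(\eta x,x)\cdot\xi(x)\|\,dx+o(1).$$
Write $\eta$ as a word in $S$. By the loop rule and \eqref{eq:bad}, each integral is at most $|\eta|\dft\xi+o(1)$.
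\end{proof}

\subsection{Proof of Proposition \ref{prop:hol}}
If a side of the triangle $x_1x_2x_3$ meets $B_{4L}$, then one of $\lceil2rt\rceil+1$ equally spaced points on that side lies in $B_{6L}$. Under $\mathbf m_r$, the law of each such point is at most $C\vol$, because the geodesic flow preserves Liouville measure. By \eqref{eq:bad} and $t\leq Cs$, equation \eqref{eq:equiv} holds for all three sides outside a set of $\mathbf m_r$-measure $Cr+o(1)$.

(a) Use conjugation and the $\ell^1$-norm. Push $r^{-2m}dx_2dx_3$ forward by the holonomy around the triangle, remove the atom at $e$, and divide by a constant. Call the result $\xi(x_1)$. By \eqref{eq:equiv}, $\dft\xi\leq Cr+o(1)$. The measure $\nu$ of Lemma \ref{lem:transfer} does not charge $e$. So Proposition \ref{prop:paradox}(a) gives
$$\int\|\xi\|_1\leq C\|\nu\|_1\leq C(r+1/R)+o(1).$$
Take $R=1/r$.

For the other parts, use left translation, the seminorm $\|\cdot\|_\eps$ and $R=1/\eps$. Let $F_0$ be the finite set from Proposition \ref{prop:paradox}(b), and put $F=\{\lambda:|\lambda|\leq CR\}F_0$. For every $\xi$ we then have
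\begin{equation}\label{eq:tight}
\int\xi(x)(\bL\setminus F)\,dx\leq C\nu(\bL\setminus F_0)\leq C(\dft\xi+\eps)+o(1).
\end{equation}

(b) Let $\xi(x_1)$ be the image of $r^{-2m}dx_2dx_3$ under $a(x_1,x_2)$, divided by a constant. The last factor in \eqref{eq:equiv} has length at most $L$, so $\dft\xi\leq C(r+\eps)+o(1)$. Apply \eqref{eq:tight} with $\eps=r$.

(c) The element $z$ has at most $[G:G^0]$ conjugates $z'$ in $\Gamma$. For $x\in K$, let $\xi(x)$ be the average of the point masses at $j(x,z'x)$. Outside a set of volume $o(1)$, the loop rule gives
$$j(\sigma x,\sigma z'x)=j(\sigma x,x)\,j(x,z'x)\,j(z'x,\sigma z'x).$$
So $\dft\xi\leq C\eps+o(1)$, and \eqref{eq:tight} applies. \qed

\section{Construction of an orbit map}\label{sec:limit}

\subsection{Statement of result}
A sequence of maps $b_n:X\to\bL$ is \emph{tight} if, for all $K$ and $\eps>0$, there is a finite $F$ with $\vol\{x\in K:b_n(x)\notin F\}\leq\eps$ for large $n$. A map is \emph{nonsingular} if preimages of null sets are null.

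\begin{prop}\label{prop:limit}
After passing to a subsequence, there are a Borel map $u:X\to\bar Y$, a Borel cocycle $c:\Gamma\times X\to\bL$ and a tight sequence $b_n:X\to\bL$ with the following properties.
\begin{enumerate}[(a)]
\item In measure, $b_n\bar f_n\to u$ and $b_n(\sigma x)j(\sigma x,x)b_n(x)\inv\to c(\sigma,x)$ for $\sigma\in S$. Each $u(K)$ is relatively compact.
\item The map $u$ is nonsingular, and $u(\gamma x)=c(\gamma,x)u(x)$ almost everywhere.
\item Let $\omega$ be a measure on pairs $x,x'\in K$ with $d(x,x')\leq r$, whose marginals are at most $\vol$. Then
\begin{align*}
\omega\{d(u(x),u(x'))>Cr^{0.96}\}&\leq Cr^{0.04},\\
\omega\{c(\gamma,x)\neq c(\gamma,x')\}&\leq C|\gamma|r^{0.04}.
\end{align*}
\item There is a Borel map $w:\bar X\to\bar Y$ with $u(x)\in\bL w(\bar x)$ almost everywhere.
\item If $\theta=0$, then $\bar Y$ is a point.
\end{enumerate}
\end{prop}

Part (e) proves Theorem \ref{thm:tech}(a).

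\subsection{Correction at all scales}
Subdivide a smooth triangulation of $X$ into bi-Lipschitz images of cubes. Let $\calP_k$ be the Borel partition obtained by cutting each cube into $2^{km}$ equal ones. Near each $K$, the cells have diameter at most $C2^{-k}$ and volume at least $2^{-km}/C$. The points of $K$ within distance $r$ of a cell other than their own have volume at most $C2^kr$.

In every cell of every $\calP_k$, choose an independent, uniformly distributed base point. Let $p_kx$ be the base point of the $\calP_k$-cell of $x$, and put $a_k(x)=a(p_kx,x)$. For a finite set $F_k\subseteq\bL$, consider the conditions
\begin{align}
a_k(x)&\in F_k,\label{eq:g1}\\
a_k(x)a_{k+1}(x)\inv&=a(p_kx,p_{k+1}x),\label{eq:g2}\\
a_k(\sigma x)j(\sigma x,x)a_k(x)\inv&=a\big(p_k(\sigma x),\sigma p_kx\big)\,j(\sigma p_kx,p_kx)\quad(\sigma\in S).\label{eq:g3}
\end{align}
Fix $K$ and a large $k$. For suitable $F_k$ and large $n$, these fail on a subset of $K$ of expected volume at most $C2^{-k}$. For \eqref{eq:g1} and \eqref{eq:g2}, this is Proposition \ref{prop:hol}(b) and (a). For \eqref{eq:g3}, first discard the points $x$ that lie in the same cell as $\sigma x$. By Lemma \ref{lem:disp} they have volume at most $C2^{-k}$. For the other points, $p_kx$ and $p_k(\sigma x)$ are independent. Now apply Proposition \ref{prop:hol}(a) to the triangle $\sigma x,\ p_k(\sigma x),\ \sigma p_kx$, and apply \eqref{eq:equiv} to the segment from $x$ to $p_kx$.

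Choose compact invariant sets $K_1\subseteq K_2\subseteq\cdots$ whose interiors cover $X$, the first few possibly empty. Let them grow so slowly that the expected volume above, for $K=K_k$, is at most $2^{-3k/4}$ when $n\geq n_k$. Since $\sum_{k\geq1}2^{k/2}2^{-3k/4}<6$, we can fix base points for each $n$ so that the failure set $E_{k,n}\subseteq K_k$ has volume at most $6\cdot2^{-k/2}$ whenever $n\geq n_k$.

The right side of \eqref{eq:g2} is constant on cells of $\calP_{k+1}$. That of \eqref{eq:g3} is constant on cells of $\calP_k\vee\sigma\inv\calP_k$. Pass to a subsequence along which each of these countably many values either stabilizes or leaves every finite set. Let $q_k(x)$ and $c_k(\sigma,x)$ be the stable values, with the value $e$ in the second case. We may also assume that $\bar f_n(p_kx)$ converges on each cell, to a limit $y_k(x)$.

On $K_k$, away from $E_{k,n}\cup E_{k+1,n}\cup SE_{k,n}$, the left sides of \eqref{eq:g2} and \eqref{eq:g3} lie in a finite set independent of $n$. So there is $n_k'\geq\max(n_k,n_{k+1})$ such that they equal $q_k$ and $c_k$ there for $n\geq n_k'$. Put $\beta_k=q_1\cdots q_{k-1}$, which is constant on cells of $\calP_k$. On the same set, $\beta_ka_k=\beta_{k+1}a_{k+1}$. Choose $k(n)\to\infty$ with $n\geq n'_k$ for all $k\leq k(n)$, and define
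$$b_n=\beta_{k(n)}a_{k(n)}.$$

\subsection{Proof of Proposition \ref{prop:limit}}
Fix $K$ and a large $k$, and sum the exceptional volumes over the levels from $k$ to $k(n)$. For large $n$, outside a subset of $K$ of volume $C2^{-k/2}$, we get
\begin{equation}\label{eq:approx}
\begin{gathered}
b_n=\beta_ka_k\in\beta_kF_k,\qquad d(b_n\bar f_n,\beta_ky_k)\leq C\theta2^{-k}+o(1),\\
b_n(\sigma x)j(\sigma x,x)b_n(x)\inv=\beta_k(\sigma x)c_k(\sigma,x)\beta_k(x)\inv .
\end{gathered}
\end{equation}
The inequality comes from \eqref{eq:lip}. So $(b_n)$ is tight, and both sequences in (a) are Cauchy in measure. The sets $b_n\bar f_n(K)$ lie in a fixed compact set. This proves (a). The limits $u$ and $c(\sigma,\cdot)$ inherit the approximations \eqref{eq:approx}.

(b) Let $E\subseteq\bar Y$ be compact and null, with $\delta$-neighborhood $E_\delta$. Let $F$ be given by tightness for $K$ and $\eps$. Lemma \ref{lem:volume} gives $\vol(K\cap u\inv E)\leq\eps+C|F|\vol(E_\delta)$. Let $\delta\to0$ and then $\eps\to0$. So $u$ is nonsingular. Since $d(\bar f\sigma x,j(\sigma x,x)\bar fx)\leq L/s$, we have $u(\sigma x)=c(\sigma,x)u(x)$. Almost every $u(x)$ has trivial stabilizer in $\bL$. Hence $c$ extends uniquely to a cocycle satisfying (b).

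(c) Choose $k$ with $2^{-k}\asymp r^{0.96}$. Outside a set of $\omega$-measure $C2^kr$, the points $x,x'$ lie in the same cell of $\calP_k$, and so do $\sigma x,\sigma x'$. Now \eqref{eq:approx} gives the claims for $u$ and for generators. The hypothesis on $\omega$ is $\Gamma$-invariant, so the cocycle identity gives the claim for every $\gamma$.

(d) Let $\eps>0$. By Proposition \ref{prop:hol}(c), part (a) and tightness, there is a finite $F$ such that
$$\vol\{x\in K: u(x)\notin Fu(zx)\}\leq\eps$$
for every $z\in\Gamma\cap T^0$. Translation is continuous in measure, so this bound extends to all $z\in T^0$. As $T=Z_\Gamma T^0$, each $z\in T$ satisfies $u(zx)\in\bL u(x)$ almost everywhere. Take a Borel section $\varsigma:\bar X\to X$. By Fubini's theorem, $w(\bar x)=u(z\varsigma(\bar x))$ has the required property for almost every $z\in T$.

(e) If $\theta=0$, then $u$ equals the countably valued map $\beta_ky_k$ on a set of positive measure. By (b), the connected manifold $\bar Y^\circ$ has an atom, so it is a point. \qed

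\subsection{The inverse map}
From now on $\theta>0$, so the situation is symmetric. Apply Proposition \ref{prop:limit} to $f_n'$ as well. This gives $u':Y\to\bar X$ and $w':\bar Y\to\bar X$.

\begin{lem}\label{lem:inverse}
For almost every $x$, we have $\bar x\in\bG\,w'(u(x))$.
\end{lem}

\begin{proof}
Let $\omega_n$ be the law of $(x,y)$, where $x$ is uniform in $K$ and $y$ is uniform in $B(fx,1/s)$. By Lemma \ref{lem:volume}, both marginals are at most $C\vol$. Let $\omega$ be a weak limit point, and fix $\delta>0$. By Lusin's theorem, there is a compact product set of $\omega_n$-measure at least $1-\delta$ on which $u(x)$ and $u'(y)$ are continuous.

The distance $d_t(x,f'y)$ is bounded. So Proposition \ref{prop:limit}(a) and tightness give finite sets $F,F'$ such that, for each $\eps>0$ and large $n$,
$$d(\bar y,Fu(x))\leq\eps\quad\text{and}\quad d(\bar x,F'u'(y))\leq\eps$$
with $\omega_n$-probability at least $1-\delta$. On the compact set these conditions are closed. Letting $n\to\infty$, then $\eps\to0$, then $\delta\to0$, we get $\bar y\in\bL u(x)$ and $\bar x\in\bG w'(\bar y)$ for $\omega$-almost every $(x,y)$. Finally, $w'$ maps almost every $\bL$-orbit into a $\bG$-orbit.
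\end{proof}

\section{Promotion along orbit closures}\label{sec:orbits}

\subsection{Statement of result}
\begin{prop}\label{prop:rho}
There is a Borel family of isomorphisms $\rho_x:\g_1\to\h_1$, taking countably many values, such that in $\Aut\h_1$
$$c(\gamma,x)=\rho_{\gamma x}\,\bar\gamma\,\rho_x\inv$$
for every $\gamma\in\Gamma$ and almost every $x$.
\end{prop}

We obtain $\rho_x$ by differentiating $c(\cdot,x)$ along short words close to the identity. For $\gamma\in\Gamma_1$, the symbol $c(\gamma,x)$ refers to the image of $\gamma$ in $\Gamma$.

In this section $r$ tends to $0$. An element is \emph{short} if its word length is $O(\log^\alpha(1/r))$, with $\alpha$ as in Lemma \ref{lem:SK}. A statement holds for \emph{most} points of a set if it fails on volume at most $Cr^\beta$. Here $C,\beta>0$ are independent of $r$ and of the particular group elements involved.

Apply Proposition \ref{prop:limit}(c) to the pairs $(x,hx)$, where $h\in G_1$ and $\|h\|\leq Cr$. If $\gamma$ is short, then for most $x\in K$,
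\begin{equation}\label{eq:reg}
c(\gamma,hx)=c(\gamma,x),\qquad d(u(hx),u(x))\leq Cr^{0.96}.
\end{equation}
In particular, if $\gamma$ is short and $\gamma'\in\Gamma_1$ has $\|\gamma'\|\leq Cr$, then for most $x\in K$,
\begin{equation}\label{eq:mult}
c(\gamma\gamma',x)=c(\gamma,x)c(\gamma',x).
\end{equation}

\subsection{Small elements have small images}
Since $u$ is nonsingular, $X$ is, up to a null set, an increasing union of relatively compact Borel sets $A$ such that $u_*(\vol|_A)$ has bounded density and compact support in $\bar Y^\circ$. Fix such an $A$. Let $\Omega$ be the set of $x$ for which $\{g\in G_1:gx\in A\}$ has Haar measure at least $1/2$. The sets $\Omega$ are $G_1$-invariant and relatively compact, and they also exhaust $X$ up to a null set. Constants may now depend on $A$.

\begin{lem}\label{lem:small}
If $\gamma\in\Gamma_1$ is short and $\|\gamma\|\leq r$, then $\|c(\gamma,x)\|\leq r^{0.9}$ in $\bar H$ for most $x\in\Omega$.
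\end{lem}

\begin{proof}
We first prove this for most $x\in A$. Choose $k$ with $2^{km}\asymp r^{-0.01}$. Apply Proposition \ref{prop:limit}(c) to pairs of independent points in the same cell of $\calP_k$. It shows that $c(\gamma,x)$ lies in a set of at most $Cr^{-0.01}$ elements for most $x\in A$. By \eqref{eq:reg}, $c(\gamma,x)$ moves $u(x)$ by at most $Cr^{0.96}$ for most $x$. If $\|\lambda\|>r^{0.9}$, then Lemma \ref{lem:disp} for $\bar Y^\circ$ gives
$$\vol\{x\in A: d(\lambda u(x),u(x))\leq Cr^{0.96}\}\leq Cr^{0.06}.$$
Summing over the $Cr^{-0.01}$ values proves the claim for $A$.

Now let $g\in G_1$, and choose a short $\eta\in\Gamma_1$ within $r$ of $g$. By \eqref{eq:reg} and the cocycle identity, for most $x\in\Omega$,
$$c(\eta\gamma\eta\inv,gx)=c(\eta\gamma\eta\inv,\eta x)=c(\eta,x)c(\gamma,x)c(\eta,x)\inv .$$
Apply the first paragraph to $\eta\gamma\eta\inv$. It shows that the set of $x\in\Omega$ with $gx\in A$ and $\|c(\gamma,x)\|>r^{0.9}$ has volume at most $Cr^\beta$, uniformly in $g$. Integrate over $g$.
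\end{proof}

\subsection{The derivative of the cocycle}
For $V\in\g_1$ and $r=2^{-k}$, choose a short $\gamma_k(V)\in\Gamma_1$ within $r^6$ of $\exp(rV)$. The following estimates are uniform for $V$ in a bounded set. We have $\gamma_k=\gamma_{k+1}^2\eta$, with $\eta$ short and $\|\eta\|\leq Cr^6$. By \eqref{eq:mult} and Lemma \ref{lem:small},
$$|\log c(\gamma_k,x)-2\log c(\gamma_{k+1},x)|\leq Cr^5$$
for most $x\in\Omega$. By the Borel--Cantelli lemma, the limit
$$\rho_x(V)=\lim_{k\to\infty}2^k\log c(\gamma_k(V),x)$$
exists in the Lie algebra of $\bar H$ for almost every $x\in X$. Summing the tail gives $|\log c(\gamma_k,x)-r\rho_x(V)|\leq Cr^5$ for most $x\in\Omega$.

More generally, let $\gamma\in\Gamma_1$ be short and within $\delta$ of $\exp(rV)$, where $r^6\leq\delta\leq r$. Applying \eqref{eq:mult} and Lemma \ref{lem:small} to $\gamma_k\inv\gamma$, we get
\begin{equation}\label{eq:deriv}
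|\log c(\gamma,x)-r\rho_x(V)|\leq C(\delta^{0.9}+r^5)\quad\text{for most }x\in\Omega .
\end{equation}

\begin{lem}\label{lem:hom}
After a change on a null set for each $V$, almost every $\rho_x$ is a homomorphism $\g_1\to\h_1$. Moreover, almost everywhere,
\begin{equation}\label{eq:rhoequiv}
\rho_{\eta x}\circ\Ad\eta=\Ad c(\eta,x)\circ\rho_x\qquad(\eta\in\Gamma).
\end{equation}
\end{lem}

\begin{proof}
The product $\gamma_k(V)\gamma_k(W)$ is within $Cr^2$ of $\exp(r(V+W))$. By \eqref{eq:mult}, \eqref{eq:deriv} and the Borel--Cantelli lemma, for almost every $x$,
$$r\rho_x(V+W)=r\rho_x(V)+r\rho_x(W)+O_x(r^{1.8})\qquad(k\to\infty).$$
This gives additivity. For $|V|\leq r$, the choice $\gamma=e$ in \eqref{eq:deriv} gives $|\rho_x(V)|\leq Cr^{0.8}$ for most $x\in\Omega$. So $V\mapsto\rho_{\cdot}(V)$ is continuous in measure, hence linear. We may therefore define $\rho_x$ by its values on a basis.

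The commutator of $\gamma_k(V)$ and $\gamma_k(W)$ is within $Cr^3$ of $\exp(r^2[V,W])$. By \eqref{eq:mult}, and \eqref{eq:deriv} at the scales $r$ and $r^2$,
$$r^2\rho_x([V,W])=r^2[\rho_xV,\rho_xW]+O_x(r^{2.7}).$$
So $\rho_x$ is a homomorphism. Its image is perfect and thus lies in $\h_1$.

Finally, $\eta\in\Gamma$ induces an isometric automorphism of $G_1$ that preserves $\Gamma_1$. The element $\eta\gamma_k(V)\eta\inv$ is short and within $r^6$ of $\exp(r\Ad(\eta)V)$. For most $x$, we have $c(\eta\gamma_k\eta\inv,\eta x)=c(\eta,x)c(\gamma_k,x)c(\eta,x)\inv$. Take logarithms, divide by $r$ and pass to the limit in measure.
\end{proof}

We also write $\rho_x$ for the corresponding homomorphism $G_1\to\bar H$.

\subsection{From approximate to exact equivariance}
The next lemma takes the place of a spectral gap.

\begin{lem}\label{lem:exact}
As $h\to e$ in $G_1$, the set of $x\in K$ with $\rho_{hx}\neq\rho_x$ or $u(hx)\neq\rho_x(h)u(x)$ has volume tending to zero.
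\end{lem}

\begin{proof}
It suffices to prove this on $\Omega$. Define
$$D(x,h)=\sup_{g\in G_1}d\big(\rho_x(g),\rho_{hx}(g)\big)+\sup_{g\in G_1}d\big(\rho_x(gh)u(x),\rho_{hx}(g)u(hx)\big).$$
Then $D(x,h'h)\leq D(x,h)+D(hx,h')$ and $D(hx,h\inv)=D(x,h)$. By \eqref{eq:rhoequiv}, for $\gamma\in\Gamma_1$,
\begin{equation}\label{eq:Dinv}
D(\gamma x,\gamma h\gamma\inv)=D(x,h)\quad\text{whenever }c(\gamma,x)=c(\gamma,hx).
\end{equation}
Put
$$p(r,\delta)=\sup_{\|h\|\leq r}\vol\{x\in\Omega:D(x,h)>\delta\}.$$
We will show that $p(r,0)\leq r^\beta$ for some $\beta>0$ and all small $r$.

\emph{Step 1: an initial estimate.} Let $r=2^{-k}$ and $h=\exp(rV)$ with $|V|\leq1$. Apply \eqref{eq:reg} and \eqref{eq:deriv} to $\gamma_k(W)$, for $W$ in a basis. This gives $|\rho_{hx}-\rho_x|\leq Cr^4$ on $\g_1$ for most $x\in\Omega$. The same bound follows uniformly on $G_1$, since the exponential map of $\bar H$ is Lipschitz.

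Next let $\gamma=\gamma_k(V)$. By \eqref{eq:reg} at scale $r^6$, the point $u(hx)$ is within $r^5$ of $u(\gamma x)=c(\gamma,x)u(x)$ for most $x$. By \eqref{eq:deriv}, the latter is within $Cr^5$ of $\rho_x(h)u(x)$ for most $x$. So there is $\beta\in(0,0.03)$ such that
\begin{equation}\label{eq:start}
p(r,r^3)\leq r^\beta\quad\text{for all small }r .
\end{equation}

\emph{Step 2: a recursion.} Let $\|h\|\leq r$, and write $h=g\gamma$ with $\gamma\in\Gamma_1$ short and $\|g\|\leq r^2$. Then $h=g(\gamma h\gamma\inv)g\inv$. If $c(\gamma,x)=c(\gamma,hx)$, the triangle inequality and \eqref{eq:Dinv} give
$$D(hx,h)\leq D(\gamma x,g)+D(x,h)+D(\gamma hx,g).$$
Since $\Omega$ is invariant, it follows that $D(x,h^2)\leq2D(x,h)+2\delta$ outside a set of volume $2p(r^2,\delta)+Cr^{0.04}\log^\alpha(1/r)$.

Given $|V|\leq r$, apply this to $h_i=\exp(2^{-i}V)$ for $1\leq i\leq l=\lceil\log_2(1/r)\rceil$. As $\|h_l\|\leq r^2$, we also have $D(x,h_l)\leq\delta$ outside a set of volume $p(r^2,\delta)$. Away from all these sets, $D(x,\exp V)\leq3\cdot2^l\delta\leq6\delta/r$. Thus, for all small $r$ and every $\delta>0$,
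\begin{equation}\label{eq:rec}
p(r,6\delta/r)\leq(2l+1)\,p(r^2,\delta)+r^{0.03}.
\end{equation}

\emph{Step 3: iteration.} Choose $r_0\leq1/6$ such that, for all $r\leq r_0$, both \eqref{eq:start} and \eqref{eq:rec} hold and $(2l+1)r^{2\beta}+r^{0.03}\leq r^\beta$. Suppose that $p(r,r^q)\leq r^\beta$ for all $r\leq r_0$. Taking $\delta=r^{2q}$ in \eqref{eq:rec} gives $p(r,r^{2q-2})\leq r^\beta$ for all $r\leq r_0$. Starting from $q=3$, the exponents tend to infinity while $r_0$ and $\beta$ stay fixed. Hence $p(r,0)\leq r^\beta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rho}}
Suppose $\rho_x$ is not injective on a set of positive measure. As $\g_1$ has finitely many ideals, some $V\neq0$ is killed on a set of positive measure. By Lemma \ref{lem:exact}, for every small $\tau$, the element $h=\exp(\tau V)$ satisfies $u(hx)=u(x)$ on a set of positive measure. There $h\bar x\in\bG\bar x$, by Lemma \ref{lem:inverse}. Nontrivial elements of $\bar G$ have null fixed sets, so the image of $h$ in $\bar G$ lies in the countable group $\bG$. This contradicts Lemma \ref{lem:reduction}(c). So almost every $\rho_x$ is injective. By symmetry, $\dim\g_1=\dim\h_1$, and almost every $\rho_x$ is an isomorphism. The formula for $c$ is now \eqref{eq:rhoequiv}.

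Choose $\gamma_1,\dots,\gamma_d\in\Gamma_1$ very close to $e$, whose logarithms form a basis of $\g_1$. By Lemma \ref{lem:exact}, outside an arbitrarily small subset of $K$ we have $c(\gamma_i,x)=\rho_x\Ad(\gamma_i)\rho_x\inv$ for all $i$. Taking logarithms in $\Aut\h_1$ gives
$$\log c(\gamma_i,x)=\ad\big(\rho_x(\log\gamma_i)\big).$$
So the elements $c(\gamma_i,x)$ of the countable group $\bL$ determine $\rho_x$ there. Hence $\rho_x$ takes countably many values off a null set. \qed

\section{Promotion to a conjugacy}\label{sec:conj}

\subsection{Normalization and statement of result}
The group $\bL$ acts freely on the set of isomorphisms $\g_1\to\h_1$. Choose a representative in each of the countably many orbits met by $\rho$. Multiply $\rho$, $u$ and $b_n$ by a Borel map $X\to\bL$, and adjust $c$ accordingly, so that every $\rho_x$ is a representative. Proposition \ref{prop:limit}(a),(b), Lemma \ref{lem:inverse} and Proposition \ref{prop:rho} remain true.

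Suppose $\{x:\rho_x=\rho\}$ has positive measure. It then meets its translate by $\gamma$ in positive measure for all $\gamma\in\Gamma$ close to $e$. For such $\gamma$, we have $\rho\bar\gamma\rho\inv\in\bL$. These elements generate $\Gamma_0$, since $\Gamma_0$ is dense in the connected group $G^0$. So for $\gamma\in\Gamma_0$, the representatives $\rho_{\gamma x}$ and $\rho_x$ lie in the same orbit. Therefore
\begin{equation}\label{eq:norm}
\rho_{\gamma x}=\rho_x\quad\text{and}\quad c(\gamma,x)=\rho_x\bar\gamma\rho_x\inv\qquad(\gamma\in\Gamma_0).
\end{equation}
For a minimal action this already makes $\rho$ constant. In general we need the following.

\begin{prop}\label{prop:lip}
The map $x\mapsto\rho_x$ is almost everywhere constant, and $u$ agrees almost everywhere with an $L\theta$-Lipschitz map.
\end{prop}

\subsection{The singular set does not concentrate on invariant sets}
By \eqref{eq:bad}, for fixed $R$ the measures $\mu_n=t_n\vol|_{B_R}$ have locally bounded mass.

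\begin{lem}\label{lem:ac}
If $\mu$ is a vague limit point of $(\mu_n)$, then the average $\int_{G^0}g_*\mu\,dg$ is absolutely continuous.
\end{lem}

\begin{proof}
For a compact null set $E$ and $\delta>0$, the points whose $G^0$-orbit has proportion at least $\delta$ in $E$ form a compact, $G^0$-invariant null set. So it suffices to prove that $\mu(Q)=0$ for every compact, $G$-invariant null set $Q$.

Let $Q_\eps$ be the open $\eps$-neighborhood of $Q$, and let $W_n$ be the $\eps$-neighborhood of $Hf_n(Q_\eps)$. For small $\eps$, these sets lie in fixed compact sets. A finite subset of $\Lambda$ approximates every element of $H$ within $\eps$ there. So for large $n$, each point of $W_n$ is within $d_s$-distance $3\eps s$ of $f(Q_\eps)$. Since $Q$ is invariant and $s\asymp t$, we get $f'(W_n)\subseteq Q_{C\eps}$. Lemma \ref{lem:volume} for $f'$ gives $\vol(W_n)\leq C\vol(Q_{2C\eps})$.

Now apply Lemma \ref{lem:volume} to $f(Q_\eps)\cap\Sigma_R$, and then Lemma \ref{lem:walls}. For any $\delta>0$,
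$$\mu_n(Q_\eps)\leq Cs\vol(W_n\cap\Sigma_{R+2})\leq C_\delta\vol(Q_{2C\eps})+C\delta .$$
Let $n\to\infty$, then $\eps\to0$, then $\delta\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lip}}
Let $\pi:T^1X\to X$ be the unit tangent bundle and $\phi_\tau$ the geodesic flow. Write $|\cdot|$ for Liouville measure, normalized so that it projects to $\vol$. For small $r$ and $v\in T^1X$, put $x=\pi v$ and $x'=\pi\phi_rv$. Define
$$E_r=\{v\in\pi\inv K:\ \rho_x\neq\rho_{x'}\ \text{ or }\ d(u(x),u(x'))>L\theta r\}.$$
We claim that $|E_r|=o(r)$ as $r\to0$.

By \eqref{eq:norm}, $E_r$ is invariant up to null sets under $\Gamma_0$, hence under $G^0$. After a change on a null set, it is approximated in measure by compact $G^0$-invariant subsets $E$. Fix one, and put
$$z_n(v)=\rho_x\inv\,b_n(x)\,a(x,x')\,b_n(x')\inv\rho_{x'}\ \in\Aut\g_1 .$$
If $z_n(v)=e$, then the representatives $\rho_x$ and $\rho_{x'}$ coincide and $b_n(x)a(x,x')=b_n(x')$. In that case \eqref{eq:lip} gives $d(b_n(x)\bar fx,b_n(x')\bar fx')\leq L\theta r+o(1)$. By Proposition \ref{prop:limit}(a), it follows that $z_n\neq e$ on $E$ outside a set of measure $o(1)$.

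Apply Proposition \ref{prop:paradox}(a) to $\bG$, and lift the finite set $\Phi$ to $\Gamma_0$. Choose $R_0$ such that, if a segment misses $B_{R_0}$, its translates by elements of length at most $\max_\Phi|\gamma|$ miss $B_{4L}$. Let $E^{(n)}$ be the set of $v\in E$ whose segment $[x,x']$ meets $B_{R_0}$. By \eqref{eq:equiv} and Propositions \ref{prop:limit}(a) and \ref{prop:rho},
$$z_n(\gamma v)=\bar\gamma\,z_n(v)\,\bar\gamma\inv\qquad(\gamma\in\Phi)$$
on $E\setminus E^{(n)}$, outside a set of measure $o(1)$. Proposition \ref{prop:paradox}(a), applied to the distribution of $z_n$ on $E$ without its atom at $e$, gives
$$|E|\leq C|E^{(n)}|+o(1).$$

A segment that meets $B_{R_0}$ spends time at least $1/t$ in $B_R$, where $R=R_0+2L$. Since the flow preserves measure, $|E^{(n)}|\leq\int\psi\,d\mu_n$, where
$$\psi(x)=\int_0^r\operatorname{Prob}\{v\in T^1_xX:\ v\in\phi_\tau E\}\,d\tau .$$
The function $\psi$ is upper semicontinuous and $G^0$-invariant, and it is supported in a fixed compact neighborhood $K^*$ of $K$. It satisfies $0\leq\psi\leq r$ and $\int\psi\,d\!\vol=r|E|$. Fix a vague limit point $\mu$, independently of $r$ and $E$. Let $q$ be the locally integrable density given by Lemma \ref{lem:ac}. For every $Q>0$,
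$$|E|\leq C\int\psi\,d\mu=C\int\psi q\,d\!\vol\leq CQr|E|+Cr\int_{K^*\cap\{q>Q\}}q\,d\!\vol .$$
Take $Q=1/(2Cr)$ and absorb the first term. The last integral tends to $0$ with $r$. This proves the claim.

Now cut a segment of length $r$ into $l$ equal parts. If the segment belongs to $E_r$, then one of the parts belongs to the set $E_{r/l}$ defined for $K^*$. So $|E_r|\leq l\cdot o(r/l)$, and letting $l\to\infty$ gives $|E_r|=0$.

Hence $\rho_x=\rho_{x'}$ and $d(u(x),u(x'))\leq L\theta\,d(x,x')$ for almost every pair of sufficiently close points. As $X$ is connected, $\rho$ is constant. Comparing two typical points through a third point arbitrarily close to the first, we see that $u$ is locally $L\theta$-Lipschitz on a conull set. It extends continuously to $X$. The extension is $L\theta$-Lipschitz because $X$ is a length space. \qed

\subsection{End of the proof of Theorem \ref{thm:tech}}
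By Propositions \ref{prop:rho} and \ref{prop:lip}, the Lipschitz map $u$ is equivariant for $\varphi(\gamma)=\rho\bar\gamma\rho\inv$. It is therefore invariant under $Z_\Gamma$, and by continuity under $T$. So it descends to a Lipschitz map $u:\bar X\to\bar Y$, equivariant for $\varphi:\bG\to\bL$. By symmetry we also have $u':\bar Y\to\bar X$, $\rho'$ and $\varphi'$.

By Lemma \ref{lem:inverse} and nonsingularity of $u$, there is a Borel map $\eta:X\to\bG$ with $u'u(\bar x)=\eta(x)\bar x$ almost everywhere. Equivariance gives $\eta(\gamma x)\bar\gamma=\varphi'\varphi(\gamma)\eta(x)$. Thus $z(x)=(\rho'\rho)\inv\eta(x)$ satisfies $z(\gamma x)=\bar\gamma z(x)\bar\gamma\inv$. The distribution of $z$ on any $K$ is invariant under conjugation, so $z=e$ almost everywhere by Proposition \ref{prop:paradox}(a).

Hence $\rho'\rho\in\bG$. The map $u'u$ is the isometry given by this element, and $\varphi'\varphi$ is conjugation by it. The same holds for $uu'$ and $\varphi\varphi'$. Therefore $\varphi$ is an isomorphism and $u$ is a bi-Lipschitz bijection. \qed

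\section{Cones, level sets and families of expanders}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $f:(CM)_1\to(CN)_1$ be a quasi-isometry. The radial coordinate $\tau$ differs by a bounded amount from the distance to a base point. So $\tau(x)/C-C\leq\tau(fx)\leq C\tau(x)+C$, and likewise for a coarse inverse. The dilation $\delta_n(p,\tau)=(p,n\tau)$ is an isometry $(CM)_n\to(CM)_1$, and similarly for $N$. The maps $f_n=\delta_n\inv f\delta_n$ then satisfy the hypotheses of Theorem \ref{thm:tech}(b), with $X=CM$, $Y=CN$ and $t_n=s_n=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
If $\bar M$ were a point, then $T$ would be transitive, and $\bG$ would be trivial by Lemma \ref{lem:reduction}(c). The action would then be toral. So neither $\bar M$ nor $\bar N$ is a point. Theorem \ref{thm:tech}(a), applied in both directions, gives $t_n\asymp s_n$. Now apply Theorem \ref{thm:tech}(b).
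\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Assume the conclusion of either theorem. Comparing open dense manifold parts, we get $\dim\bar N^\circ=\dim\bar M^\circ=\dim M=\dim N$. So the principal orbits of the closure of $Z_\Lambda$ are finite, and $Z_\Lambda$ is finite. This is (a). The quotient by a finite normal subgroup is a $(1,C)$-quasi-isometry of warped metrics, uniformly in the level. A bi-Lipschitz conjugacy is uniformly bi-Lipschitz between comparable levels. This proves the converses.

For (b), let $\Gamma$ act minimally. In the case of cones, the conjugacy identifies the spaces of orbit closures, which are $(0,\infty)$ and $(N/H)\times(0,\infty)$. So the connected space $N/H$ is a point, and the conjugacy maps levels onto levels. In either case, then, $\Lambda$ acts minimally and there is a conjugacy $\bar M\to\bar N$. It conjugates the closure $\bar G$ to the closure $\bar H$, so it is affine. Finally, the finite normal subgroup $Z_\Gamma$ commutes with the transitive group $G^0$, so it acts freely. The same applies to $Z_\Lambda$.
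\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Here $Z_\Gamma=\Gamma\cap\{\pm1\}$, and similarly for $\Lambda$. If the level sets are not disjoint, Theorem \ref{thm:levels} and Corollary \ref{cor:class} give an affine conjugacy of the reductions. The reduced spaces are then both round spheres or both round projective spaces. The invariant metric is unique up to scale, so the conjugacy is an isometry. It lifts to an element of $\mathrm O(d)$ that conjugates $\Gamma$ to $\Lambda$.

Let $d\geq5$ be odd. The group $\Delta=\SO(d,\bbZ[1/5])$ is finitely generated and dense in $\SO(d)$. Its action on $S^{d-1}$ has a spectral gap with coefficients in every Banach space of nontrivial type \cite{dLV}. The groups $\Gamma_k=\langle\Delta,k\rangle$ inherit this gap, so their level sets are uniformly quasi-isometric to superexpanders \cite{dLV,S2}. Vigolo showed that the expanders obtained from subgroups of $\SO(d)$ acting on $S^{d-1}$, with $d$ odd, are coarsely simply connected \cite{V2}.

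If $g\Gamma_{k'}g\inv=\Gamma_k$, then $g$ is determined up to sign by the images of the generators of $\Delta$, which lie in the countable group $\Gamma_k$. So each $\Gamma_k$ is conjugate to $\Gamma_{k'}$ for only countably many $k'$. There is therefore a continuum of conjugacy classes, and the first part applies.
\end{proof}

\end{document}
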